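# Epstein–Penner coordinates for all spherical cone metrics, and prescribed cone angles in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie parametrized the spherical cone metrics that admit a convex triangulation by decorated hyperbolic surfaces, and identified their discrete conformal classes. We extend his bijection to all spherical cone metrics. We then prescribe cone angles in a discrete conformal class of any genus. For area below $2\pi$ we determine exactly which chambers of angle vectors are entirely realized, and we prove multiplicity results. For arbitrary area we prove existence in the extended classes whenever the Chen–Lin degree is nonzero. This includes the discrete analogue of Troyanov's theorem, which we show to be false for the unextended classes.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g$ with marked points $V=\{p_1,\dots,p_n\}$, where $n\ge1$ and $N:=2g-2+n>0$. Put $S^\circ=S\setminus V$. Let $\mathcal T$ be the Teichmüller space of complete finite-area hyperbolic metrics on $S^\circ$. A *decoration* $c$ of $h\in\mathcal T$ is a choice of horocycle at each cusp.

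Let $\mathcal M$ be the set of isotopy classes of metrics of curvature $1$ on $S$ with cone points in $V$. Let $\mathcal M^*\subset\mathcal M$ consist of those that can be triangulated, with vertex set $V$, by convex spherical triangles. A metric with cone angles $\theta\in(0,\infty)^n$ has area
$$A=\sum_i\theta_i-2\pi N.$$
Write $\theta_I=\sum_{i\in I}\theta_i$ and $\theta_{\min}=\min_i\theta_i$. We call $\theta$ *non-bubbling* if $A>0$ and $A\ne4\pi m+2\theta_I$ for all integers $m\ge0$ and all $I\subset\{1,\dots,n\}$.

### Previous results

Nie [N, Theorem A] proved that the Epstein–Penner construction in de Sitter space is a bijection from an open set $\widetilde{\mathcal T}^*$ of pairs $(h,c)$ onto $\mathcal M^*$. It inverts the construction of Bobenko–Pinkall–Springborn [BPS]. The discrete conformal classes are the sets $\mathcal M^*(h)$ obtained by fixing $h$. The flat and hyperbolic cases of his theorem already cover all cone metrics, so we treat only the spherical case.

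The class $\mathcal M^*(h)$ was known to contain a metric with angles $\theta$ in three cases, all with $g=0$:

* All $\theta_i=2\pi$, and $h$ is not a doubled polygon (Rivin; see [N, Corollary B]).
* All $\theta_i<2\pi$ and $0<A<2\theta_{\min}$. The metric is then unique (Izmestiev–Prosanov–Wu [IPW]).
* $0<A<\min(2\pi,2\theta_{\min})$ (Liu–Xu [LX], November 2026).

I know of no earlier result in positive genus. Nie [N, §1 and §2.2] asks for extensions to $\theta_i\le2\pi$, to general angles and to $g\ge1$. In particular he asks for discrete analogues of the theorems of Troyanov [T] and Bartolucci–De Marchis–Malchiodi [BDM]. The authors of [IPW] conjecture that uniqueness can fail for reasons other than Möbius transformations.

### The extended bijection

Represent a horocycle by the future light-like vector $v\in\mathbb R^{2,1}$ for which it equals $\{y\in\mathbb H^2:\langle y,v\rangle=-1\}$. A decorated ideal polygon $P$ is *cyclic* if there are $o_P\in\mathbb H^2$ and $R_P>0$ with $\langle v,o_P\rangle=-R_P$ for all its vertex vectors $v$. These vectors then form a Euclidean polygon inscribed in a circle of radius $R_P$. A side $e$ cuts off an arc of angle $2\alpha_{P,e}\in(0,2\pi)$ and has half-length
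$$L_e=R_P\sin\alpha_{P,e}.$$

An *enhancement* of $(h,c)$ consists of a decomposition of $h$ into cyclic ideal polygons, a number $r_P\in(0,\pi)$ for each polygon, and a weight $\lambda_e>0$ for each edge, such that
$$\sin r_P=R_P,\qquad z_{P,e}=e^{i\lambda_e}\,\overline{z_{P',e}},\qquad\text{where } z_{P,e}:=\frac{\cos r_P+i\cot\alpha_{P,e}}{\sin r_P}.\tag{1}$$
Here $P,P'$ are the polygons on the two sides of $e$. Sums over the edges at a vertex count loops twice.

**Theorem 1.** *There is a natural bijection from the set of enhanced pairs $(h,c)$ onto all of $\mathcal M$. The corresponding metric $d$ has cone angles $\theta_i=\sum_{e\ni p_i}\lambda_e$. The following are equivalent:*

1. *$d\in\mathcal M^*$;*
2. *all $r_P<\pi/2$ and all $\lambda_e<\pi$;*
3. *$(S^\circ,d)$ contains no embedded open hemisphere.*

*When they hold, $d$ is Nie's spherical Epstein–Penner metric of $(h,c)$.*

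Thus every $d\in\mathcal M$ has an invariant $h(d)\in\mathcal T$. We define the *full discrete conformal class*
$$\mathcal M(h)=\{d\in\mathcal M:h(d)=h\}.$$
It satisfies $\mathcal M(h)\cap\mathcal M^*=\mathcal M^*(h)$, and all its members of area less than $2\pi$ lie in $\mathcal M^*(h)$. The proof shows that $\mathcal M(h)$, unlike $\mathcal M^*(h)$, is always closed under Möbius equivalence.

### Prescribed angles

The next theorem concerns the original classes $\mathcal M^*(h)$. A *chamber* is a connected component of the set of non-bubbling $\theta$ with $A<2\pi$. Label the points so that $\theta_1=\theta_{\min}$, and set
$$\nu(\theta)=\#\{I\subset\{2,\dots,n\}:\ 2\theta_I<A<2\theta_I+2\theta_1\}.$$

**Theorem 2.** *The number $\nu$ is constant on each chamber. For every genus, every $h\in\mathcal T$ and every chamber $C$:*

1. *All $\theta\in C$ are realized in $\mathcal M^*(h)$ if and only if $\nu>0$ on $C$.*
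2. *Almost every $\theta\in C$ is realized by at least $\nu$ metrics in $\mathcal M^*(h)$.*

The existence theorem of [LX] is the case where $g=0$ and $C$ is the single chamber $A<2\theta_{\min}$.

For an example with multiplicity, take $\theta_1=\dots=\theta_{n-1}=\varepsilon$ small and $A=(2j+1)\varepsilon$. Then $\nu=\binom{n-2}{j}$. So for $n\ge4$ uniqueness fails in every class, and the number of solutions can be exponential in $n$. These solutions are not Möbius equivalent, because non-bubbling metrics are not coaxial [MP]. This confirms the conjecture of [IPW].

For non-bubbling $\theta$ of any area, put
$$D(\theta)=\sum_{I:\ 2\theta_I<A}(-1)^{|I|}\binom{N+\lfloor (A-2\theta_I)/4\pi\rfloor}{N}.$$

**Theorem 3.** *If $\theta$ is non-bubbling and $D(\theta)\neq0$, then every full class $\mathcal M(h)$ contains a metric with angles $\theta$.*

**Corollary 4.** *Let $h\in\mathcal T$.*

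1. *If $0<A<2\theta_{\min}$ and $A\notin4\pi\mathbb Z$, then $\theta$ is realized in $\mathcal M(h)$. This covers Troyanov's whole range $0<A<\min(4\pi,2\theta_{\min})$ in every genus.*
2. *If $g=0$, all $\theta_i\le2\pi$ and $0<A<2\theta_{\min}$, then $\theta$ is realized in $\mathcal M^*(h)$.*

**Proposition 5.** *For each $g\ge1$ and $n=1$, there is an $h$ such that all metrics in $\mathcal M^*(h)$ have area less than $2\pi$.*

Hence the constant $2\pi$ in Theorem 2 is sharp. The literal analogues of [T] and [BDM] are false in $\mathcal M^*$, so Theorem 3 needs the larger classes.

We do not treat bubbling angle vectors. For $A\ge2\pi$ we make no claim when $D(\theta)=0$, which happens in part of the range of [BDM].

### Sources of the methods

Theorem 1 rests on Thurston's theory of grafting [KT, KP]. An extension of discrete conformality to equivariant ideal polyhedral surfaces appears in [LL], and the hemisphere obstruction is noted in [LLRZ].

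Theorem 2 uses the discrete Hilbert–Einstein functional [IPW, BL]. Its sublevel-set argument and its criterion are modelled on the smooth theory of Carlotto and Malchiodi [CM, Ca]. Its non-existence part parallels [Ca] and [MP, Theorem D]. Lemmas 6 and 7 sharpen compactness arguments of [IPW, LX], and the threshold $2\pi$ appears in [LX].

Theorem 3 transfers the smooth degree formula of Chen and Lin [CL] along a homotopy from the conformal structure to the discrete conformal structure.

### Standard facts

We use the following from [P] and [N, §§2.4, 3].

* The numbers $L_e$ on the edges of a fixed ideal triangulation are global coordinates for $(h,c)$.
* The *Epstein–Penner decomposition* of $(h,c)$ is its unique decomposition into cyclic polygons with $\alpha_{P,e}+\alpha_{P',e}<\pi$ on every edge. For fixed $h$, only finitely many occur [Ak].
* The pair $(h,c)$ lies in $\widetilde{\mathcal T}^*$ exactly when these polygons all have $R_P<1$. Its spherical Epstein–Penner metric is then obtained by replacing each Euclidean polygon by the convex spherical polygon with the same chord lengths.

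## 2. Proof of Theorem 1

### 2.1 Maximal disks

Let $d\in\mathcal M$. Let $\tilde S$ be the universal cover of $S^\circ$, and let $\tilde S\cup\tilde V$ be its metric completion. The set $\tilde V$ is naturally the set of cusps of $\pi_1S^\circ$. The developing map extends to $\operatorname{dev}:\tilde S\cup\tilde V\to\mathbb S^2$.

For $x\in\tilde S$, let $\rho(x)$ be its distance to $\tilde V$, and let $\Lambda(x)\subset\tilde V$ be the set of nearest points. We have $\rho(x)<\pi$. Otherwise the exponential map would give a nonconstant holomorphic map $\mathbb C\to\tilde S$, although $\tilde S$ is conformally a disk.

So the ball $B_x=B(x,\rho(x))$ develops homeomorphically onto a round disk, and the same holds for its closure. This closure is compact and $\tilde V$ is uniformly separated. Therefore:

$(\ast)$ The set $\Lambda(x)$ is finite, and some ball about $x$ of radius greater than $\rho(x)$ contains no other point of $\tilde V$.

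The set $\Gamma=\{x:|\Lambda(x)|\ge2\}$ is the lifted Voronoi graph [MP, §4]. Its quotient is a finite geodesic graph onto which $S^\circ$ deformation retracts. Its vertices are the points with $|\Lambda(x)|\ge3$. The edges at such a vertex correspond to the pairs of consecutive points of $\Lambda(x)$, and $\Lambda$ is constant on each open edge.

The metric gives $\tilde S$ a Möbius structure, whose maximal round disks are the $B_x$ with $x\in\Gamma$. The *core* of $B_x$ is the convex hull of its ideal points $\Lambda(x)$ in the Poincaré metric of $B_x$. *Grafting* along a geodesic with weight $\lambda$ means inserting the flat strip $\mathbb R\times[0,\lambda]$, with Möbius chart $(s,t)\mapsto e^{s+it}$. We use two parts of Thurston's theorem [KT, KP].

* **(T1)** A simply connected Möbius surface that is conformally a disk is partitioned by the cores of its maximal disks.
* **(T2)** Suppose the surface is obtained from $\mathbb H^2$ by grafting along a locally finite family of disjoint geodesics with positive weights. Then its cores are the closed complementary regions and the interior lines $\mathbb R\times\{t\}$ of the strips.

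### 2.2 From a metric to an enhancement

At a vertex $x$ of $\Gamma$, the core is an ideal polygon $P$. Put $r_P=\rho(x)$.

Along an edge of $\Gamma$ we have $\Lambda=\{p,q\}$. Choose a Möbius coordinate $\zeta$ sending $\operatorname{dev}p$ and $\operatorname{dev}q$ to $0$ and $\infty$. The disks $B_x$ become half-planes that rotate strictly monotonically, and their cores become rays. We normalize the half-planes as
$$\{\operatorname{Re}(e^{-it}\zeta)>0\},\qquad 0\le t\le\lambda_e .$$
This defines $\lambda_e>0$. The cores sweep out a strip of width $\lambda_e$ between the polygons $P$ (at $t=0$) and $P'$ (at $t=\lambda_e$).

By (T1), these polygons and strips fill the surface. Collapsing the strips gives a hyperbolic surface $h$, from which $S^\circ$ is recovered by grafting. The polygons have angle zero at their vertices, so $\theta_i=\sum_{e\ni p_i}\lambda_e$.

Regard $\mathbb S^2$ as the visual sphere of a point $o\in\mathbb H^3\subset\mathbb R^{3,1}$. Map each $P$ isometrically onto the ideal polygon in $\mathbb H^3$ with the same vertices. These maps combine into an equivariant pleated map $f:\mathbb H^2\to\mathbb H^3$.

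For $p\in\tilde V$, let $v_p$ be the light-like vector over $\operatorname{dev}p$ with $\langle v_p,o\rangle=-1$. The corresponding horospheres cut out closed horocycles on $h$. So $h$ is complete and carries a decoration $c$. For two vertices $p,q$ of one polygon,
$$L_{pq}=\tfrac12\,|\operatorname{dev}p-\operatorname{dev}q|_{\mathbb R^3}.\tag{2}$$

Let $n_P$ be the unit normal of the plane of $f(P)$ that points towards the disk of $P$. Let $o_P$ be the foot of the perpendicular from $o$ to this plane. The disk has visual radius $r_P$, so
$$o=\frac{o_P-\cos r_P\;n_P}{\sin r_P}.\tag{3}$$
Hence $\langle v_p,o_P\rangle=-\sin r_P$ at each vertex of $P$. Thus $P$ is cyclic with $R_P=\sin r_P$.

Now fix an edge $e$. Split $\mathbb R^{3,1}=\mathbb R^{1,1}\oplus\mathbb C$, where the first summand is spanned by $f(e)$ and directions in the second are measured by $\arg\zeta$. Then $n_P=1$ and $n_{P'}=e^{i\lambda_e}$. The inward unit normals to $e$ in $P$ and $P'$ are $-i$ and $ie^{i\lambda_e}$.

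Let $m_e$ be the point of $f(e)$ midway between its two horocycles. Then $o_P=(m_e,-i\cos\alpha_{P,e})/\sin\alpha_{P,e}$, and similarly for $P'$. So the right sides of (3) for $P$ and $P'$ are
$$\bigl(m_e/L_e,\ -z_{P,e}\bigr)\qquad\text{and}\qquad\bigl(m_e/L_e,\ -e^{i\lambda_e}\overline{z_{P',e}}\bigr).\tag{4}$$
Both equal $o$, which proves (1).

### 2.3 The inverse construction

Given an enhancement, graft $h$ along its edges with weights $\lambda_e$. Formula (3) assigns a point of $\mathbb H^3$ to each lifted polygon. By (1) and (4), adjacent polygons give the same point. So there is a single point $o$, and the holonomy fixes it. Pull back the visual metric of $o$.

The surface now consists of finitely many circular-arc polygons and lunes. Near a puncture, the arcs at a given small distance from the vertex in these pieces close up into a circle. So the puncture is a cone point of angle $\sum_{e\ni p_i}\lambda_e>0$, and we obtain $d\in\mathcal M$.

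By (T2), the construction of §2.2 recovers $h$, the decomposition and $\lambda$ from $d$. By (3), it also recovers $r$ and $c$. Conversely, a metric is determined by its Möbius structure and the point $o$. The two constructions are therefore mutually inverse.

### 2.4 The three conditions

We show that each condition is equivalent to $\max\rho<\pi/2$. At a maximum point $x$ of $\rho$, the directions towards $\Lambda(x)$ do not lie in an open half-plane, since otherwise we could increase $\rho$. In particular $x\in\Gamma$.

*Condition 2.* By (4), the radius along an edge of $\Gamma$ satisfies $\cot\rho=\operatorname{Re}(e^{-it}z_{P,e})$. This is positive on $[0,\lambda_e]$ exactly when it is positive at both ends and $\lambda_e<\pi$.

*Condition 1.* A point of a convex spherical triangle is a nonnegative combination of the vertices, so it has positive inner product with one of them. Hence $d\in\mathcal M^*$ implies $\max\rho<\pi/2$.

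Conversely, let $\max\rho<\pi/2$, so that condition 2 holds. The angles $\phi_{P,e}=\arg z_{P,e}\in(-\pi/2,\pi/2)$ satisfy
$$\tan\phi_{P,e}=\frac{\cot\alpha_{P,e}}{\cos r_P},\qquad \sin\phi_{P,e}=\frac{\cos\alpha_{P,e}}{\sqrt{1-L_e^2}}.\tag{5}$$
By (1), $\phi_{P,e}+\phi_{P',e}=\lambda_e>0$. Hence $\alpha_{P,e}+\alpha_{P',e}<\pi$. So our decomposition is the Epstein–Penner decomposition, and $(h,c)\in\widetilde{\mathcal T}^*$.

For $x\in\Gamma$, take the spherical convex hull of $\Lambda(x)$ in $\overline{B_x}$. Along an edge of $\Gamma$ this is a fixed segment, and the hulls at the two ends lie on opposite sides of it. The Epstein–Penner metric is glued from exactly these hulls. It therefore maps to $(S,d)$ by a map that is a proper local isometry of the punctured surfaces and induces the identity on $\pi_1$. Such a map is an isometry. Thus $d$ is the Epstein–Penner metric and lies in $\mathcal M^*$.

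*Condition 3.* The centre of a hemisphere in $S^\circ$ has $\rho\ge\pi/2$. Conversely, suppose $R=\rho(x)=\max\rho\ge\pi/2$. We claim that $B(x,\pi/2)$ embeds in $S^\circ$.

Suppose it meets $B(x',\pi/2)$, where $x'=\gamma x$ for a deck transformation $\gamma\ne1$. The intersection of two round open disks is connected. So the inverse branches of $\operatorname{dev}$ that define $B_x$ and $B_{x'}$ agree on $\operatorname{dev}B_x\cap\operatorname{dev}B_{x'}$ and on its closure. It follows that the distance $t$ between $\operatorname{dev}x$ and $\operatorname{dev}x'$ lies in $(0,\pi)$, and that no $p\in\Lambda(x)$ develops into $\operatorname{dev}B_{x'}$.

Let $\psi_p$ be the angle at $\operatorname{dev}x$ between $\operatorname{dev}p$ and $\operatorname{dev}x'$. The cosine law gives
$$\sin R\,\sin t\,\cos\psi_p\le\cos R\,(1-\cos t)\le0 .$$
The directions towards $\Lambda(x)$ lie in no open half-plane. Hence $R=\pi/2$, and there are two points $p,q\in\Lambda(x)$ with $\psi_p=\psi_q=\pi/2$. They form the only antipodal pair in $\Lambda(x)$.

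These points develop to the corners of the lune $\operatorname{dev}B_x\cap\operatorname{dev}B_{x'}$. So they also form an antipodal pair in $\Lambda(x')=\gamma\Lambda(x)$. Thus $\gamma\{p,q\}=\{p,q\}$, and $\gamma^2$ fixes two distinct cusps. This forces $\gamma=1$, a contradiction. ∎

## 3. Proof of Theorem 2

### 3.1 The angle map and its potential

Fix $h$ and a reference decoration. For $u\in\mathbb R^n$, multiply the vectors at $p_i$ by $e^{u_i}$. An edge $e=p_ip_j$ then has $L_e(u)=L_e(0)e^{(u_i+u_j)/2}$.

Let $U$ be the open set of $u$ for which all Epstein–Penner polygons have $R_P<1$. By Nie's theorem, $U$ parametrizes $\mathcal M^*(h)$. Write $\vartheta(u)$ for the cone angles and $a(u)$ for the area.

For a triangulation $T$, let $U_T\subset U$ be the set where $T$ refines the Epstein–Penner decomposition. Finitely many such sets cover $U$. Each is closed in $U$ and defined by finitely many analytic inequalities.

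On $U_T$, define $\phi_{P,e}$ for the triangles of $T$ by (5), with $r_P=\arcsin R_P$. It is the signed base angle of the spherical isosceles triangle formed by $e$ and the circumcentre of $P$. Put
$$\lambda_e=\phi_{P,e}+\phi_{P',e},\qquad \lambda_e^0=\pi-\alpha_{P,e}-\alpha_{P',e}.$$
Both vanish on added diagonals and lie in $(0,\pi)$ on the other edges. If $\vartheta^0$ denotes the cone angles of the surface glued from the Euclidean triangles, then
$$\vartheta_i=\sum_{e\ni p_i}\lambda_e,\qquad \vartheta_i^0=\sum_{e\ni p_i}\lambda_e^0,\qquad a=2\sum_e(\lambda_e-\lambda_e^0).\tag{6}$$

Consider the hyperbolic pyramid with apex $o$ over the ideal triangle $f(P)$, and truncate its edges by the horospheres through $o$. Its lateral edges have length $0$. Its base edges have length $2\log L_e$ and, by (4), dihedral angle $\pi/2-\phi_{P,e}$. Schläfli's formula gives $d\operatorname{Vol}_P=\sum_e\log L_e\,d\phi_{P,e}$. So the function
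$$H=2\sum_e\lambda_e\log L_e-2\sum_P\operatorname{Vol}_P$$
satisfies $dH=\sum_i\vartheta_i\,du_i$.

Each expression for $H$ is analytic near its set $U_T$, and the values and gradients agree on overlaps. Hence $H\in C^1(U)$ and $\nabla H=\vartheta$.

### 3.2 Two lemmas

Let $\mathbf 1=(1,\dots,1)$ and $W=\mathbb R^n/\mathbb R\mathbf 1$.

**Lemma 6.** *The derivative of $a$ in the direction $\mathbf 1$ is positive. The map $u\mapsto([u],a(u))$ is a homeomorphism from $\{a<2\pi\}$ onto $W\times(0,2\pi)$.*

*Proof.* Adding $t\mathbf 1$ multiplies all $L_e$ and $R_P$ by $e^t$. It preserves the decomposition and the angles $\alpha$. So the admissible $t$ form an interval $(-\infty,t_*)$. With $k=(1-L_e^2)^{-1/2}$, equation (5) gives
$$\frac{d\lambda_e}{dk}=\frac{\tan\phi_{P,e}+\tan\phi_{P',e}}{k}\ge0,$$
with strict inequality when $\lambda_e>0$. By (6), $a$ has positive derivative and tends to $0$ as $t\to-\infty$.

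Let $P$ be an Epstein–Penner polygon with the largest $R_P$. All its angles $\alpha_{P,e}$ are acute. Otherwise $\alpha_{P',e}<\pi-\alpha_{P,e}\le\pi/2$ for some $e$, which gives $R_{P'}>R_P$. As $t\to t_*$ we have $r_P\to\pi/2$, so every $\phi_{P,e}\to\pi/2$. The area of this polygon therefore tends to $2\pi$.

Thus the map is a continuous bijection. It is a homeomorphism by invariance of domain. ∎

**Lemma 7.** *Let $u^k\in U$ satisfy $\max u^k-\min u^k\to\infty$. Along a subsequence, the sets*
$$I=\{i:\max u^k-u_i^k\text{ is bounded}\},\qquad Z=\{i:u_i^k-\min u^k\text{ is bounded}\}$$
*are nonempty and disjoint, and*
$$\vartheta_i(u^k)\to0\quad(i\notin I\cup Z),\qquad a(u^k)-2\vartheta_I(u^k)\to0.$$

*Proof.* Pass to a subsequence lying in one $U_T$, along which each of the above differences is bounded or tends to infinity. Then $I$ and $Z$ are nonempty and disjoint.

In each triangle, the side opposite $p_i$ has length comparable to $e^{-u_i/2}$ times a factor common to the three sides. By the triangle inequality, no triangle has exactly one corner in $Z$. A triangle with no corner in $Z$ can then be adjacent only to triangles of the same kind. By connectedness there is no such triangle. So every triangle has at least two corners in $Z$.

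It follows that every edge has an end in $Z$. Also, the side opposite a corner $i\notin Z$ is negligible compared with the other two sides. Hence $\vartheta_i^0\to0$ for $i\notin Z$.

The edges at $I$ have $L_e<1$, so $\max u^k+\min u^k$ is bounded above. Therefore $L_e\to0$ for every edge with no end in $I$. For these edges $\lambda_e-\lambda_e^0\to0$, by (5) and the uniform continuity of $\arcsin$. This proves the first limit.

Each remaining edge has exactly one end in $I$. So (6) gives
$$a=2(\vartheta_I-\vartheta_I^0)+o(1)=2\vartheta_I+o(1).\qquad∎$$

### 3.3 Existence and multiplicity

Fix a non-bubbling $\theta$ with $A<2\pi$. If $n=1$, then $\nu=1$ and Lemma 6 proves the theorem. Assume $n\ge2$.

For $w\in W$, let $\hat w\in U$ be its representative of area $A$. Define
$$J(w)=\theta\cdot\hat w-H(\hat w).$$
The derivative of $\theta\cdot u-H(u)$ in the direction $\mathbf 1$ is $A-a(u)$. So $\hat w$ is the unique maximum point on its line, and it depends continuously on $w$. By the envelope theorem, $J$ is $C^1$ and
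$$dJ(w)=\theta-\vartheta(\hat w).$$
The critical points of $J$ are thus exactly the metrics in $\mathcal M^*(h)$ with angles $\theta$.

If $dJ\to0$ along a sequence tending to infinity, Lemma 7 gives $A=2\theta_I$ for some $I$, which is excluded. So $J$ satisfies the Palais–Smale condition, and its critical set is compact.

**Behaviour at infinity.** Each nonzero element of $W$ is uniquely $[sw]$ with $s>0$ and
$$w\in\Sigma:=\{w\in\mathbb R^n:\min w=0,\ \max w=1\}.$$
Apply Lemma 7 to the representatives of $[s_kw^k]$, where $s_k\to\infty$. Then $w_i^k\to1$ on $I$ and $w_i^k\to0$ on $Z$. The angles $\vartheta_i$ are positive with fixed sum, so $\vartheta\cdot w^k\to A/2$. Hence $\frac{d}{ds}J(sw)\to\theta\cdot w-A/2$ uniformly on $\Sigma$. Integrating,
$$\frac{J(sw)}{s}\longrightarrow j(w):=\theta\cdot w-\frac A2\qquad\text{uniformly on }\Sigma.\tag{7}$$

Triangulate $\Sigma$ according to the ordering of the coordinates. The vertices are the indicator vectors of the proper nonempty subsets $I$, and the simplices correspond to chains of subsets. At a vertex, $j=\theta_I-A/2\ne0$. Let $\Sigma^+$ and $\Sigma^-$ be the full subcomplexes spanned by the positive and the negative vertices. Then $\Sigma^-$ is the barycentric subdivision of the simplicial complex
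$$\mathcal K=\{I:2\theta_I<A\}.$$

**The total reduced Betti number of $\mathcal K$ is $\nu$.** If $2\theta_1>A$, then $\mathcal K$ has no vertices. Both numbers equal $1$, counting reduced homology in degree $-1$.

Otherwise, the faces outside the closed star of the vertex $1$ are exactly the sets counted by $\nu$. Since $\theta_1$ is minimal, all their proper faces lie in that star. Collapsing the star gives a wedge of $\nu$ spheres, which proves the claim. As $\mathcal K$ is constant on a chamber, so is $\nu$.

**Low sublevels.** By (7), $J$ is bounded below on the cone over $\Sigma^+$. Choose $M$ so that $-M$ lies below this bound, below $J(0)$, and below all critical values. Put $Y=\{J\le-M\}$.

Radial projection maps $Y$ into $\Sigma\setminus\Sigma^+$. The latter retracts onto $\Sigma^-$ by discarding the barycentric coordinates of the positive vertices. By (7), $Y$ also contains $s\Sigma^-$ for large $s$. The composite $\Sigma^-\to Y\to\Sigma^-$ is the identity. Since $W$ is contractible,
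$$\dim H_*(W,Y;\mathbb Q)\ge\nu.\tag{8}$$

If $J$ had no critical point, the deformation lemma [Ch, Chapter I] would make $Y$ a deformation retract of $W$. So $\nu>0$ implies existence.

By Sard's theorem, almost every $\theta$ is a regular value of all the analytic pieces of $\vartheta$ and avoids the images of the null sets $\partial U_T\cap U$. For such $\theta$, the Hessian of $H$ is invertible at each solution. It is positive in the direction $\mathbf 1$ by Lemma 6.

Thus $J$ is analytic near each critical point. Its Hessian there is, up to sign, a Schur complement of the Hessian of $H$, and so it is invertible. The Morse inequalities [Ch, Chapter I] and (8) give at least $\nu$ critical points.

### 3.4 Non-existence

Suppose $\nu(\theta)=0$, and put $b=A-\theta_1$. As $\theta$ is non-bubbling, this means
$$|b-2\theta_I|>\theta_1\qquad\text{for all }I\subset\{2,\dots,n\}.\tag{9}$$
Taking $I=\emptyset$ and using $0<A<2\pi$, we get $0<b<2\pi$. By (9), the vectors $\theta^s=(s,\theta_2,\dots,\theta_n)$ with $0<s\le\theta_1$ all lie in the chamber of $\theta$.

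Suppose $\vartheta(u^k)=\theta^{s_k}$ with $s_k\to0$. If $[u^k]$ has a bounded subsequence, Lemma 6 gives a limit point in $U$ with $\vartheta_1=0$, which is impossible. Otherwise Lemma 7 gives $b=2\theta_{I\setminus\{1\}}$, contradicting (9). So $\theta^s$ is not realized for small $s$. ∎

## 4. Proof of Theorem 3

For $d\in\mathcal M$, let $X(d)\in\mathcal T$ be the complete hyperbolic metric on $S^\circ$ that is conformal to $d$ in the usual sense. We first compare $X(d)$ with $h(d)$.

### 4.1 Continuity

**Lemma 8.** *If the identity maps $(S,d_k)\to(S,d)$ are bi-Lipschitz with constants tending to $1$, then $h(d_k)\to h(d)$.*

*Proof.* It suffices to show that every subsequence has a further subsequence with this property. By Arzelà–Ascoli, we may assume that the developing maps converge pointwise on $\tilde S\cup\tilde V$. The limit preserves distances locally on $\tilde S$, so it is a developing map of $d$, up to $O(3)$.

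The number of Voronoi vertices of $d_k$ is bounded, and they stay away from $V$. So we may assume that each has a lift $x_k$ converging to some $x\in\tilde S$. By $(\ast)$, $\Lambda_k(x_k)\subset\Lambda(x)$ for large $k$.

Ideal polygons are determined by their vertices. Hence the decomposition of $d_k$ refines that of $d$. Along a subsequence, one triangulation refines all these decompositions. Its coordinates $L_e$ converge by (2). ∎

### 4.2 Comparison of lengths

**Lemma 9.** *For each $\theta$ there is a continuous function $F:(0,\infty)\to(0,\infty)$, with $F(\ell)\to0$ as $\ell\to0$, such that*
$$\ell_{X(d)}(\gamma)\le F\bigl(\ell_{h(d)}(\gamma)\bigr)$$
*for every $d$ with angles $\theta$ and every essential, non-peripheral simple closed curve $\gamma$.*

*Proof.* Let $h=h(d)$, $\ell=\ell_h(\gamma)$ and $\Theta=\sum\theta_i=2\sum\lambda_e$. The standard collar of $\gamma$ in $h$ has half-width $w$, where $\sinh w=1/\sinh(\ell/2)$. Its area is at most $4$, and its diameter is at most $2w+\ell$.

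The holonomy fixes $o$. So $\log\cosh\operatorname{dist}(o,f(\cdot))$ descends to a $1$-Lipschitz function on $(S^\circ,h)$. Along an edge it equals a constant plus $\log\cosh s$, for a suitable arclength parameter $s$. Since $|s|-1\le\log\cosh s\le|s|$, each edge spends total length at most $2(2w+\ell+1)$ in the collar.

Give $S^\circ$ the grafted metric, which is hyperbolic on the polygons and flat on the strips. It is conformal to $d$, and the collapsing map to $h$ is $1$-Lipschitz. The preimage of the collar is an annulus homotopic to $\gamma$. Its area is at most $4+\Theta(2w+\ell+1)$, and every arc crossing it has length at least $2w$.

Its modulus is therefore at least $4w^2/\bigl(4+\Theta(2w+\ell+1)\bigr)$. By the Schwarz lemma,
$$\ell_{X(d)}(\gamma)\le F(\ell):=\pi\,\frac{4+\Theta(2w+\ell+1)}{4w^2}.$$
This tends to $0$ as $\ell\to0$, because $w\to\infty$. ∎

Identify $\mathcal T$ with a vector space by the shear coordinates of a fixed ideal triangulation. Then $\cosh(\ell(\gamma)/2)$ is a positive combination of exponentials of linear functions. So on a segment, $\ell(\gamma)$ is at most its larger endpoint value (see also [BBFS]).

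**Lemma 10.** *Fix $\theta$ and $h_0\in\mathcal T$. There is a compact set $Q\subset\mathcal T$ such that $X(d)\in Q$ whenever $d$ has angles $\theta$ and $h_0$ lies on the segment $[X(d),h(d)]$.*

*Proof.* Write $h=h(d)$. By Lemma 9,
$$\ell_{h_0}(\gamma)\le\max\{\ell_h(\gamma),F(\ell_h(\gamma))\}.$$
So the systole of $h$ is bounded below in terms of $h_0$ and $\theta$.

Fix a finite filling family of simple closed curves. By Mumford's compactness theorem, some mapping-class image of this family has uniformly bounded $h$-length. That image also has bounded length in $X(d)$ and in $h_0$. The bound in $h_0$ leaves only finitely many possible families. The total length of each is a proper function on $\mathcal T$, so $X(d)$ lies in a fixed compact set. ∎

### 4.3 The smooth equation with a varying conformal structure

Fix a non-bubbling $\theta$ and put $\beta_i=\theta_i/2\pi$. Choose smooth metrics $g_X$ on $S$ of area $1$ that represent the conformal structures $X\in\mathcal T$ and vary continuously in the $C^\infty$ topology. This is possible because $\mathcal T$ is contractible.

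Let $k_X$ be the curvature of $g_X$. Define $K_X$ by
$$\Delta_X\log K_X=2k_X-2A+4\pi\sum_i(\beta_i-1)\delta_{p_i},\qquad\int\log K_X=0.$$
By the usual expansion of the Green function, near $p_i$ the function $K_X$ is $\operatorname{dist}_{g_X}(\cdot,p_i)^{2\beta_i-2}$ times a positive function that is jointly continuous in $X$ and the point. In particular, $K_X$ is bounded in some $L^p$ with $p>1$, locally uniformly in $X$. Also $K_{X'}/K_X\to1$ uniformly as $X'\to X$.

For $v\in C^0(S)$, let $\Psi_X(v)$ be the solution of mean zero of
$$-\Delta_X\Psi_X(v)=2A\left(\frac{K_Xe^v}{\int K_Xe^v}-1\right).$$
By $W^{2,p}$ estimates, $\Psi:\mathcal T\times C^0\to C^0$ is continuous and sends bounded sets to precompact sets. The fixed points of $\Psi_X$ correspond to the metrics with angles $\theta$ and conformal structure $X$, through
$$d_{X,v}=\frac{A\,K_Xe^v}{\int K_Xe^v}\,g_X .$$
By Lemma 8, $h(d_{X,v})$ is continuous on $\mathcal S=\{(X,v):v=\Psi_X(v)\}$.

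We use two published theorems. Both assume that $\theta$ is non-bubbling.

* **Chen–Lin** ([CL]; also stated in [E, Theorem 7]). For fixed $X$, the fixed points of $\Psi_X$ form a bounded set. The Leray–Schauder degree of $\mathrm{id}-\Psi_X$ on a large ball is the sum of the coefficients of the terms of exponent less than $A/4\pi$ in $(1-x)^{-N}\prod_i(1-x^{\beta_i})$.

* **Mondello–Panov** [MP, Theorem C]. Let $(g,n)\neq(0,3)$, and let $d$ range over metrics with angles $\theta$ for which $X(d)$ lies in a fixed compact set. Then there is $s\in(0,1)$ such that, for all these $d$, the $s$-balls about the marked points are disjoint standard cones.

Expanding the product shows that the Chen–Lin degree is $D(\theta)$. The degree is the same in $C^0$ as in $H^1$, because $\Psi_X$ maps both spaces compactly into their intersection.

If $(g,n)=(0,3)$, then $\mathcal T$ is a point and Theorem 3 follows at once. We exclude this case from now on.

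**Lemma 11.** *If $(X,v)\in\mathcal S$ and $X$ ranges over a compact set, then $\|v\|_\infty$ is bounded.*

*Proof.* Put $d=d_{X,v}$, and let $s$ be as above. All estimates below are uniform.

*Step 1. A closed disk $\Omega\subset S$ with at most one marked point, and none on its boundary, has small $d$-area if its boundary has small $d$-length $\varepsilon$.*

Suppose first that $\partial\Omega$ comes within $s/2$ of $V$. Then it lies in a standard cone, where it bounds a disk of small area with at most one marked point. That disk is $\Omega$, since otherwise $S$ would be a sphere with at most two marked points.

Otherwise, lift $\partial\Omega$ to a path from $y$ to $\gamma y$ inside $B(y,s/2)\subset\tilde S$. The developing map is injective on this ball.

If $\Omega$ contained $p_i$, the holonomy of $\gamma$ would be a rotation by $\theta_i$ that moves $\operatorname{dev}y$ a distance in $(0,\varepsilon]$. It would have a fixed point within $C(\theta)\varepsilon$ of $\operatorname{dev}y$. By injectivity, $\gamma$ would then fix a point of the ball, which is impossible.

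So $\Omega$ has no marked point. It lifts to the disk bounded by a short closed curve in $B(y,s/2)$, and this disk has small area.

*Step 2. The area does not concentrate.* Fix a radius $\delta_0$ such that $g_X$-balls of radius $\delta_0$ are embedded disks with at most one marked point. About any centre, let $l(r)$ be the $d$-length of the $g_X$-circle of radius $r$. By Cauchy–Schwarz,
$$\int_\delta^{\delta_0}l(r)^2\,\frac{dr}{r}\le CA.$$
So some such circle avoids $V$ and has $l(r)^2\le2CA/\log(\delta_0/\delta)$. By Step 1, for every $\eta>0$ there is $\delta>0$ such that all $g_X$-balls of radius $\delta$ have $d$-area less than $\eta$.

*Step 3. The Brezis–Merle argument* [BM]. We have $v(x)=2\int G_X(x,y)\,d\mu(y)$, where $\mu$ is the area measure of $d$ and $G_X=-\frac1{2\pi}\log\operatorname{dist}_{g_X}+O(1)$ is the Green function. Hence $v\ge-C$, and $\int K_Xe^v$ is bounded away from zero.

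On a ball of radius $\delta/2$, the mass outside the concentric $\delta$-ball contributes a bounded amount to $v$. Jensen's inequality, applied to the remaining mass, bounds the integral of $e^{qv}$ over the smaller ball whenever $q\eta<2\pi$. So $e^v$ is bounded in every $L^q$ with $q<\infty$.

By Hölder's inequality, $\Delta_Xv$ is bounded in some $L^{p'}$ with $p'>1$. Therefore $v$ is bounded. ∎

### 4.4 The degree argument

Fix $h_0\in\mathcal T$. Let $\mathcal B\subset\mathcal T$ be an open ball about $h_0$ that contains the set $Q$ of Lemma 10.

By Lemma 11, the part of $\mathcal S$ over $\overline{\mathcal B}$ is compact. It lies in $\overline{\mathcal B}\times\mathcal B'$ for a large open ball $\mathcal B'\subset C^0(S)$. By Tietze's theorem, $(X,v)\mapsto h(d_{X,v})$ extends from this compact set to a bounded continuous map $\Phi:\mathcal T\times C^0\to\mathcal T$. For $0\le t\le1$, put
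$$\mathcal F_t(X,v)=\bigl((1-t)X+t\,\Phi(X,v)-h_0,\ \ v-\Psi_X(v)\bigr).$$
This is a homotopy of compact perturbations of the identity.

A zero of $\mathcal F_t$ in $\overline{\mathcal B\times\mathcal B'}$ lies in $\mathcal S$, so $v\in\mathcal B'$. At such a zero, $h_0\in[X,h(d_{X,v})]$, so $X\in Q\subset\mathcal B$. Thus there are no zeros on the boundary, and $\deg\mathcal F_1=\deg\mathcal F_0$.

In $\mathcal F_0$, replace $\Psi_X$ by $\Psi_{(1-\tau)X+\tau h_0}$ for $0\le\tau\le1$. This does not change the zero set. The product formula then gives
$$\deg\mathcal F_0=\deg(\mathrm{id}-\Psi_{h_0})=D(\theta)\ne0 .$$
So $\mathcal F_1$ has a zero $(X,v)$. The metric $d_{X,v}$ has angles $\theta$ and lies in $\mathcal M(h_0)$. ∎

## 5. Proofs of Corollary 4 and Proposition 5

*Proof of Corollary 4.* In part 1, $\theta$ is non-bubbling and only $I=\emptyset$ contributes to $D(\theta)$. So $D(\theta)=\binom{N+\lfloor A/4\pi\rfloor}{N}>0$, and Theorem 3 applies.

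In part 2 we have $A<4\pi$, so part 1 gives $d\in\mathcal M(h)$ with angles $\theta$. The inequality $A<2\theta_{\min}$ says that each curvature $2\pi-\theta_i\ge0$ is less than the sum of the others. So at least three curvatures are positive.

By Alexandrov's theorem [Al, Chapter XII], a spherical cone metric on the sphere with all angles at most $2\pi$ is the boundary metric of a convex polyhedron in $\mathbb S^3$, possibly a doubly covered polygon. If this polyhedron contained two antipodal points, it would be a suspension and have at most two true cone points. So it lies in an open hemisphere.

Its faces can therefore be cut into convex triangles with vertices in $V$. Hence $\max\rho<\pi/2$, and $d\in\mathcal M^*$ by §2.4. ∎

*Proof of Proposition 5.* Glue the opposite sides of a regular ideal $4g$-gon, matching the midpoints of the sides. This gives $h$ with genus $g$ and one cusp. For every decoration the polygon is cyclic, with all $\alpha_{P,e}=\pi/4g$. So it is the Epstein–Penner decomposition. Every metric in $\mathcal M^*(h)$ is thus glued from one convex spherical polygon and has area less than $2\pi$. ∎

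In this example the solutions missing from $\mathcal M^*(h)$ are explicit. For $r\in(0,\pi)$ and integers $k_e\ge0$ on the $2g$ edges, the weights
$$\lambda_e=2\arg\bigl(\cos r+i\cot\tfrac{\pi}{4g}\bigr)+2\pi k_e$$
satisfy (1). If $\sum k_e=m$, the area increases from $4\pi m$ to $4\pi(m+1)$ as $r$ runs through $(0,\pi)$. Each area in that interval is therefore realized by $\binom{m+2g-1}{2g-1}$ metrics of this form in $\mathcal M(h)$. This number is exactly $D(\theta)$.
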